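\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\gain}{gain}
\allowdisplaybreaks

\title{Near-Optimal Space for Solving $k$-Means in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

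\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to \emph{find} a $(1+\eps)$-approximate $k$-means
clustering of a stream of points in $\R^d$. We give a one-pass insertion-only
algorithm that stores
\[
\tO\left(\frac{dk}{\eps}+\frac{\sqrt d\,k}{\eps^2}\right)
\]
bits. Maintaining an optimal coreset takes $\tO(dk/\eps^4)$ words. In high
dimension, any summary that approximates the cost of all solutions needs
$\Omega(dk/\eps^2)$ bits, and our bound is below this barrier as well.

We prove a matching lower bound, up to polylogarithmic factors, when
$d\ge\eps^{-2}$, and in every dimension above logarithmic when
$k\ge d^{\log_2 d}$. In particular, the factor $\sqrt d$ is necessary. The
algorithm compares solutions through short descriptions obtained from
discrepancy theory. The lower bound uses the many nearly optimal clusterings
of a subcode of the second-order Reed--Muller code.
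\end{abstract}

\section{Introduction}
An algorithm in the \emph{streaming model} sees its input once and must decide
on the spot what to remember. For an optimization problem, the usual strategy is
to remember an approximation of the whole objective function and to optimize it
afterwards. This is more than the problem asks for, since only one good solution
has to be returned. We determine how much can be saved for $k$-means.

\paragraph{Clustering and data streams.}
Let $X$ be a multiset of at most $n$ points of the grid $[\Delta]^d$. The
$k$-means objective and its optimum are
\[
\cost(X,C)=\sum_{x\in X}\dist(x,C)^2,\qquad
\OPT=\min_{C\subset\R^d,\ |C|\le k}\cost(X,C).
\]
The points arrive one at a time in an arbitrary order. The task is to report $k$
centers of cost at most $(1+\eps)\OPT$.

\paragraph{Streaming algorithms and coresets.}
A strong coreset is a weighted point set that preserves the cost of every $C$ up
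to a factor $1\pm\eps$. A sequence of papers
\cite{HM04,Che09,FL11,BFLR19,CWZ23} reduced the space for maintaining one.
Cohen-Addad, Wang, Woodruff and Zhou \cite{CWWZ25} (see also \cite{WWXZ26})
reached $\frac{dk}{\eps^4}\cdot\mathrm{polylog}(dk/\eps)$ words, the space
occupied by an offline coreset. Smaller coresets will not help: the optimal size
is $\tilde\Theta(\min(k/\eps^4,k^{3/2}/\eps^2))$
\cite{CLSS22,CLSSS22,HLW24,HHLX26}. Other data structures face a barrier too.
Zhu, Tian, Huang and Huang \cite{ZTHH24} showed that approximating all costs
takes $\Omega(dk\min(\eps^{-2},d/\log d))$ bits.

\paragraph{Summarizing and solving.}
None of these lower bounds applies to the clustering problem itself, whose
answer fits in $\tO(dk)$ bits. Summaries with weaker guarantees have been
studied \cite{FMS07,PSS26}, but we know of no earlier one-pass bound below
$dk/\eps^2$. The work \cite{CWWZ25} asks whether streaming has an inherent price
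in space, and answers this for coresets. We ask it for the original task.
\begin{quote}
How much must a one-pass algorithm remember in order to find a
$(1+\eps)$-approximate clustering?
\end{quote}

\subsection{Our Contributions}
Throughout, $\tO$ and $\tOm$ hide powers of $\log(nd\Delta/\eps)$. Space means
the number of bits kept between updates, including random seeds.

\paragraph{Algorithm.}
Our first result holds for all values of the parameters.
\begin{mdframed}
\begin{theorem}[One-pass $k$-means]\label{thm:upper}
There is a one-pass insertion-only algorithm that uses
$\tO\big(\frac{dk}{\eps}+\frac{\sqrt d\,k}{\eps^2}\big)$ bits of space and, with
probability at least $1-1/n$, reports a $(1+\eps)$-approximate $k$-means
solution for every prefix of the stream.
\end{theorem}
\end{mdframed}
For $d\ge\eps^{-2}$ the space is $\tO(dk/\eps)$. This lowers the dependence on
the accuracy in \cite{CWWZ25} from $\eps^{-4}$ to $\eps^{-1}$. By
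\cite{ZTHH24}, finding a good clustering in one pass is therefore polynomially
cheaper than storing the objective function, even offline.

\paragraph{Lower bound.}
Our second result shows that both terms are needed.
\begin{mdframed}
\begin{theorem}[Space lower bound]\label{thm:lower}
There are constants $\eps_0,C_0>0$ such that for $\eps\le\eps_0$, $k\ge8$ and
$d\ge C_0\log(k/\eps)$, every one-pass insertion-only algorithm that outputs a
$(1+\eps)$-approximate $k$-means solution with probability at least $2/3$ uses
\[
\tOm\left(\frac{dk}{\eps}+\frac{k}{\eps^2}\cdot
\min\Big(\sqrt d,\ 2^{\sqrt{(\log_2k)/3}}\Big)\right)
\]
bits of space, already for $n,\Delta\le\poly(dk/\eps)$.
\end{theorem}
\end{mdframed}
In this range of parameters, the space complexity of one-pass $k$-means is thus
\[
\tilde\Theta\left(\frac{dk}{\eps}+\frac{\sqrt d\,k}{\eps^2}\right)
\qquad\text{whenever } d\ge\eps^{-2}\ \text{ or }\ k\ge d^{\log_2d}.
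\]
For $k=d^{\log_2 d}$ we have $\log k=O(\log^2d)$, so the factor $\sqrt d$ is not
absorbed by the hidden logarithms. Figure~\ref{fig:table} compares the bounds.

\begin{figure}[htb]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|}\hline
Result & Task & Space\\\hline\hline
\cite{CWZ23,CWWZ25} & maintain a strong coreset & $\tO(dk/\eps^4)$\\\hline
\cite{ZTHH24}, $d\ge\eps^{-2}$ & approximate all costs & $\tOm(dk/\eps^2)$\\\hline\hline
Theorem~\ref{thm:upper} & find centers & $\tO(dk/\eps+\sqrt d\,k/\eps^2)$\\\hline
Theorem~\ref{thm:lower}, $d\ge\eps^{-2}$ or $k\ge d^{\log_2d}$ & find centers &
$\tOm(dk/\eps+\sqrt d\,k/\eps^2)$\\\hline
\end{tabular}
\caption{Space bounds for Euclidean $k$-means.}\label{fig:table}
\end{figure}

\paragraph{What is not settled.}
If $d<\eps^{-2}$ and $k<d^{\log_2d}$, our bounds can differ, by a factor of at
most $\tO(\eps^{-1/2})$. We treat only squared distances. We do not optimize
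logarithms, so \cite{CWWZ25} has the better dependence on $n$. Updates take
polynomial time, but the centers are extracted by exhaustive search, whose time
and workspace we do not count. Polynomial-time extraction cannot be expected,
since the problem is APX-hard \cite{ACKS15}.

\subsection{Technical Overview}

\subsubsection{Clustering in One Pass}
\paragraph{Candidates.}
Following Meyerson \cite{Mey01} and Chen \cite{Che09}, we split the stream into
$\tO(k)$ groups, inside which uniform sampling works. As in Inaba, Katoh and Imai
\cite{IKI94}, $1/\eps$ samples per group generate a family of candidates that
contains a $(1+\eps)$-approximation. This accounts for the term $dk/\eps$. The
difficulty is to recognize a good candidate among $\exp(\Omega(k/\eps))$ of
them.

\paragraph{Short descriptions of centers.}
Take all relevant distances to be about $1$. Preserving the inner products of an
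arbitrary vector to within $1/t$ takes about $\min(t^2,d)$ bits. A candidate
center, however, is an average of stored vectors. By the Gram--Schmidt walk
\cite{BDGL19}, it can be rounded at random to a combination of only $t$ of them,
with error $\tO(1/t)$ in each fixed direction. The same gain over independent
sampling underlies kernel thinning \cite{DM24}. So a whole solution has a
description of $\tO(kt)$ bits at precision $1/t$.

\paragraph{A telescoping estimate.}
As in multilevel Monte Carlo \cite{Gil08}, we write the cost as a sum of
corrections, one for each precision $t=1,2,4,\dots,1/\eps$. The correction at
level $t$ has relative size $1/t$ and depends on $\tO(kt)$ bits of description.
Hence $\tO(k/(t\eps^2))$ samples estimate it for all candidates at once. Each of
these samples is needed only to precision $1/t$, so level $t$ takes
\[
\tO\left(\frac{k}{t\eps^2}\cdot\min(t^2,d)\right)
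\le\tO\left(\frac{\sqrt d\,k}{\eps^2}\right)
\]
bits. When clusters have very different sizes, the corrections need not be small
for every candidate. We therefore make all estimates one-sided: no candidate
looks much cheaper than it is. The variance then has to be bounded for only one
candidate, and an exchange argument for the optimum does this.

\subsubsection{Lower Bounds}
The term $dk/\eps$ comes from an indexing argument, similar in spirit to the
bound for low-rank approximation in \cite{Woo14}. The end of the stream selects
one of $1/\eps$ earlier points, and a center must then reveal that point.

For the second term, let $q\approx\sqrt d$. In the reduction from vertex cover
\cite{ACKS15}, each point is an edge tied between two centers. We use a similar
picture, in which a center is surrounded by $q/2$ antipodal pairs of tied
locations. It profits from leaning towards one location in each pair, and tiny
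perturbations of the data decide which one. So each center reveals $q/2$ bits.

To extract more, we need one point set with many unrelated pictures of this
kind. We use quadratic polynomials over $\F_2$, as in the short code
\cite{BGH15}. Each hyperplane splits a codeword into two halves, which serve as
its two centers. This gives about $q^2$ pictures. We pass to a subcode in which
each half belongs to exactly $q$ codewords. Finally, a Fourier argument from the
subspace sketch lower bound of Li, Wang and Woodruff \cite{LWW21} lets us read
about $(q\eps)^{-2}$ points at each location. In total, a constant fraction of
the centers account for $q\cdot q^2\cdot(q\eps)^{-2}=q/\eps^2$ bits each.

\subsection{Preliminaries}
We write $\|\cdot\|$ for the Euclidean norm and $a_+=\max(a,0)$. Repeated points
count as distinct items. We assume that $k\le n$, that $n$ is known, and that the
stream does not depend on the algorithm's randomness. We use the following
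standard tools.

\begin{fact}\label{fact:mean}
If $P$ has mean $\mu$, then
$\sum_{x\in P}\|x-c\|^2=\sum_{x\in P}\|x-\mu\|^2+|P|\,\|c-\mu\|^2$ for all $c$.
\end{fact}

\begin{theorem}[Gram--Schmidt walk \cite{BDGL19}]\label{thm:gs}
Given vectors $w_1,\dots,w_m$ of norm at most $1$ and $s^0\in[-1,1]^m$, there is
a random $s\in\{\pm1\}^m$ such that $Y=\sum_i(s_i-s_i^0)w_i$ satisfies
$\E e^{\ip yY}\le e^{O(\|y\|^2)}$ for all $y$.
\end{theorem}

\begin{theorem}[Inner product sketches \cite{AGMS02,CCF04}]\label{thm:sketch}
For $t\ge1$, a vector $u\in\{-\Delta,\dots,\Delta\}^d$ has a randomized sketch of
$O(\min(t^2,d)\log(2d\Delta)\log(1/\beta))$ bits, seeds included, with the
following property. For each fixed $v\in\R^d$, the sketch gives an estimate of
$\ip uv$ with error at most $\|u\|\|v\|/t$, with probability at least $1-\beta$.
\end{theorem}
This is the median of CountSketch estimates if $t^2<d$, and $u$ itself
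otherwise. We call it a \emph{$t$-sketch}. The last fact follows from Pinsker's
inequality and the superadditivity of mutual information for independent bits.

\begin{fact}\label{fact:info}
Let $b$ be a uniformly random sign vector. Let $\bar b$ be its conditional
expectation given a $B$-bit message and any public coins. Then
$\E\|\bar b\|^2\le2B$.
\end{fact}

\section{Clustering in One Pass}
This section proves Theorem~\ref{thm:upper}. Let
$\Lambda=\lceil\log_2(2nd\Delta/\eps)\rceil$, so that $\tO(1)$ means
$\Lambda^{O(1)}$. Let $\beta=2^{-C_1\Lambda}$ and $K=C_1k\Lambda^2$ for a large
constant $C_1$. It suffices to achieve approximation $1+\tO(\eps)$ and then
rescale $\eps$. We assume that $T=1/\eps$ is a power of two with $T\ge2$. The
\emph{levels} are $t=1,2,4,\dots,T$.

We keep the first $k+1$ distinct points, which solves the problem as long as
there are at most $k$ of them. Afterwards $\frac12\le\OPT\le nd\Delta^2$. For
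each power of two $f\in[\frac1{2k},2nd\Delta^2]$ we make $O(\Lambda)$
independent runs of Algorithm~\ref{alg:run}.

\subsection{The Summary}

\begin{algorithm}[htb]
\caption{One run, with guess $f$ for $\OPT/k$}\label{alg:run}
\begin{algorithmic}[1]
\State Start with an empty set $A$ of \emph{anchors}; let $I=\lceil\log_4n\rceil$
\For{each arriving point $x$}
\State Add $x$ to $A$ with probability $p_x=\min(1,\dist(x,A)^2/f)$
\State Let $a$ be the anchor nearest to $x$
\State Let $i\in\{0,\dots,I\}$ be largest with $\|x-a\|^2\le4^{-i}f$
\State Put $x$ in the open group labeled $(a,i)$, creating it if necessary
\State Close the group if it has $4^i$ points; abort if there are more than $K$ groups
\EndFor
\Statex \textbf{For each group $G$, maintain by reservoir sampling:}
\State its anchor $a_G$ and its size $n_G$
\State a \emph{pool} of $T$ independent uniform samples of $G$, stored exactly
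\State for each level $t$, a further $M_t=T^2/t$ independent uniform samples $x$
of $G$, each stored as $\|x-a_G\|^2$ together with fresh $s$-sketches of $x-a_G$
for all levels $s\le t$
\end{algorithmic}
\end{algorithm}

The space of a run is
\begin{equation}\label{eq:space}
\tO\Big(KdT+K\sum_t\frac{T^2}{t}\min(t^2,d)\Big)
=\tO\Big(\frac{dk}\eps+\frac{\sqrt d\,k}{\eps^2}\Big).
\end{equation}
We first check, by Meyerson's argument, that a large enough guess rarely aborts.

\begin{lemma}\label{lem:groups}
Every point of a group $G$ lies within $R_G:=\sqrt{f/n_G}$ of $a_G$. If
$f\ge\OPT/k$, the run aborts with probability at most $0.05$.
\end{lemma}
\begin{proof}
A group labeled $(a,i)$ has at most $4^i$ points, which gives the first claim.

For the second, ignore the abort rule, and let $D_x$ be the distance from $x$ to
an optimal solution. Points with $D_x^2>f$ have $p_x\le D_x^2/f$. Split the other
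points of each optimal cluster into rings $4^{-i-1}f<D_x^2\le4^{-i}f$ for
$0\le i<I$, and an inner ring $D_x^2\le4^{-I}f$. Within a ring, the sum of the
$p_x$ up to and including its first anchor has expectation at most $1$. After
that, $p_x\le9D_x^2/f$, or $p_x\le4/n$ in an inner ring. Hence
\[
\E|A|=\E\sum_xp_x\le k(I+1)+9\,\OPT/f+4=O(k\Lambda).
\]
At most $|A|(I+1)$ groups are open. A closed group with $i<I$ contributes more
than $1/4$ to $\sum_xp_x$, and at most one group with $i=I$ is closed. So the
expected number of groups is $O(k\Lambda^2)$, and Markov's inequality applies.
\end{proof}

From now on we fix a run that has not aborted, condition on its groups, and
rescale distances so that $f=1$. For $x\in G$ write $a_x=a_G$ and
$R_x=R_G=n_G^{-1/2}$. Then $\sum_xR_x^2\le K$.

\subsection{Candidate Solutions}
The solutions we consider are empirical means of guessed clusters.

\begin{definition}[Candidate]
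A \emph{candidate} consists of a label in $[k]$ for each pool sample, an anchor
$o_j$ for each $j\in[k]$, and integers $n_{j,G}\ge0$ with $\sum_jn_{j,G}=n_G$ and
$n_j:=\sum_Gn_{j,G}\ge1$. Its centers $C=\{c_1,\dots,c_k\}$ are
\begin{equation}\label{eq:cand}
c_j=o_j+\sum_G\frac{n_{j,G}}{n_j}(a_G-o_j)
+\sum_G\ \sum_{\substack{x\text{ in the pool of }G\\\text{with label }j}}
\frac{n_G}{n_jT}(x-a_G).
\end{equation}
Let $\rho_j$ be the sum of the norms of all terms of \eqref{eq:cand} other than
$o_j$. The candidate is \emph{admissible} if $\sum_jn_j\rho_j^2\le800K$.
\end{definition}

Fix an optimal clustering $P_1,\dots,P_k$, with nonempty parts and means
$c_1^*,\dots,c_k^*$. For $x\in P_j$ let $D_x=\|x-c_j^*\|$. The \emph{true
candidate} labels each pool sample by its optimal cluster, has
$n_{j,G}=|P_j\cap G|$, and takes $o_j$ to be the anchor nearest to $c_j^*$. If
$\OPT\le k$ in our units, then
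\begin{equation}\label{eq:total}
\sum_x(D_x+R_x)^2\le4K.
\end{equation}

\begin{lemma}\label{lem:true}
Suppose $\OPT\le k$. With probability at least $0.9$ over the pools, the true
candidate is admissible and $\sum_jn_j\|c_j-c_j^*\|^2\le20\eps k$.
\end{lemma}
\begin{proof}
We have $\E c_j=c_j^*$. A pool sample of $G$ contributes to $c_j$ a vector with
second moment at most
$\frac{n_G^2}{n_j^2T^2}\cdot\frac{n_{j,G}}{n_G}\cdot R_G^2=\frac{n_{j,G}}{n_j^2T^2}$.
The samples are independent, so $\E\|c_j-c_j^*\|^2$ and $\mathrm{Var}(\rho_j)$
are both at most $\eps/n_j$.

For $x\in P_j$, the choice of $o_j$ gives
$\|a_x-o_j\|\le2\|a_x-c_j^*\|\le2(D_x+R_x)$. Therefore
$\E\rho_j\le\frac3{n_j}\sum_{x\in P_j}(D_x+R_x)$. By Cauchy--Schwarz and
\eqref{eq:total}, $\E\sum_jn_j\rho_j^2\le36K+\eps k\le37K$. Apply Markov's
inequality twice.
\end{proof}

Next we show that a small optimal cluster cannot serve a large group from far
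away.

\begin{lemma}\label{lem:swap}
If $x\in P_j\cap G$, then $D_x\le7R_G$ or $n_G\le4|P_j|$.
\end{lemma}
\begin{proof}
Suppose $D_x>7R_G$, and let $\delta$ be the distance from $a_G$ to the optimal
centers. Then $\delta>6R_G$ and $\|c_j^*-a_G\|\le\delta+2R_G\le\frac43\delta$.
Move $c_j^*$ to $a_G$ and assign $P_j\cup G$ to it. By Fact~\ref{fact:mean}, the
cost of $P_j$ grows by at most $\frac{16}9|P_j|\delta^2$. Each point of
$G\setminus P_j$ saves at least $(\delta-R_G)^2-R_G^2\ge\frac23\delta^2$.
Optimality gives $\frac23(n_G-|P_j|)\le\frac{16}9|P_j|$.
\end{proof}

\subsection{Efficient Encoding of Candidates}
We now also condition on the pools. The following lemma rounds a combination of
unit vectors to about $\rho/\theta$ of them, with directional error about
$\theta$.

\begin{lemma}\label{lem:round}
There is $\Gamma=O(\sqrt\Lambda)$ with $\Gamma\ge1$ such that the following
holds. Let $e_i$ be unit vectors, let $\alpha_i\ge0$ have sum $\rho$, and let
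$\theta>0$. There are random integers $m_i\ge0$ such that
$v=\sum_i(\theta m_i-\alpha_i)e_i$ satisfies, for each fixed $y$,
\[
\Pr\big[|\ip yv|>\Gamma\theta\|y\|\big]\le\beta
\qquad\text{and}\qquad
\Pr\Big[\sum_im_i>\rho/\theta+\Gamma\Big]\le\beta.
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:gs} to $w_i=(e_i,1)/\sqrt2$, where $(1+s_i^0)/2$ is the
fractional part of $\alpha_i/\theta$. Put
$m_i=\lfloor\alpha_i/\theta\rfloor+(1+s_i)/2$. Then
$(v/\theta,\sum_im_i-\rho/\theta)=Y/\sqrt2$, and both claims are subgaussian tail
bounds.
\end{proof}

\paragraph{Descriptions.}
An admissible candidate receives a random \emph{description}. It has one part for
each level and an initial part, which we index by $1/2$.

Part $1/2$ lists the integers $i_G=\lceil\dist(a_G,C)/R_G\rceil$. For part $t$,
apply Lemma~\ref{lem:round} to each sum \eqref{eq:cand} for $c_j-o_j$, with
$\theta=\theta_{t,j}:=1/(t\sqrt{n_j})$. This gives the point
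$c_j'=c_j+v=o_j+\theta\sum_im_ie_i$. If $\sum_im_i>\rho_j/\theta+\Gamma$ for some
$j$, part $t$ is \emph{void}. Otherwise $\|v\|\le2\rho_j+\Gamma\theta$, and part
$t$ records, for each $j$:
\[
o_j,\qquad n_j,\qquad \text{each direction $e_i$ repeated $m_i$ times},\qquad
\lfloor\|v\|^2/\theta^2\rfloor.
\]
A direction is named by two anchors or pool samples, which takes $O(\Lambda)$
bits. By admissibility and Cauchy--Schwarz, the number of recorded directions is
at most $\sum_j(t\sqrt{n_j}\rho_j+\Gamma)\le30Kt+k\Gamma$. All recorded integers
have $O(\Lambda)$ bits. So, over all admissible candidates, the parts up to level
$t$ range over a set $\Omega_t$ with
\begin{equation}\label{eq:entropy}
\ln|\Omega_t|=\tO(Kt).
\end{equation}
This set does not depend on the sketched samples.

\paragraph{Overestimates of the cost of a point.}
Let $x\in G$, and suppose we have $\|x-a_G\|^2$ and sketches of $x-a_G$. Define
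$F_{1/2}(x)=(i_G+1)^2R_G^2$, so that
\begin{equation}\label{eq:base}
\dist(x,C)^2\le F_{1/2}(x)\le(\dist(x,C)+3R_x)^2.
\end{equation}
For a level $t$ and a center $j$, let $J$ be the estimate of
$\ip{x-a_G}{c_j'-a_G}$ given by the $t$-sketch. With $\theta=\theta_{t,j}$, put
\begin{align*}
Z&=\|x-a_G\|^2-2J+\|c_j'-a_G\|^2-\theta^2\lfloor\|v\|^2/\theta^2\rfloor,\\
\nu&=\theta^2+2R_G\|c_j'-a_G\|/t,\\
U_{t,j}(x)&=\max\{\delta^2:\ \delta\ge0,\ \delta^2\le Z+2\Gamma\theta\delta+\nu\}.
\end{align*}
We take $U_{t,j}(x)=0$ if the set is empty, and $U_{t,j}(x)=\infty$ if part $t$
is void. Finally, let
\[
F_t(x)=\min\Big(F_{t/2}(x),\ \min_jU_{t,j}(x)\Big).
\]
These values are nonnegative and nonincreasing in $t$. Moreover, $F_t(x)$ depends
on the candidate only through an element of $\Omega_t$. We now bound the error.

\begin{lemma}\label{lem:point}
Fix an admissible candidate and $x\in X$, and let $B_j=\|x-c_j\|+R_x$. With
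probability at least $1-\eps$ over the description and the sketches of $x$, for
all $t\in\{\frac12,1,2,\dots,T\}$ and all $j$,
\[
\dist(x,C)^2\le F_t(x)\le\|x-c_j\|^2
+\frac{\tO(1)}t\Big(B_j\big(n_j^{-1/2}+R_x\big)+R_x\rho_j\Big).
\]
\end{lemma}
\begin{proof}
The case $t=1/2$ follows from \eqref{eq:base}. By a union bound, with probability
$1-O(k\Lambda\beta)\ge1-\eps$, no part is void, every estimate $J$ is accurate,
and $|\ip{x-c_j}v|\le\Gamma\theta\|x-c_j\|$ for all $t$ and $j$. Assume this. Fix
$t$ and $j$, and write $D=\|x-c_j\|$.

Since $\|x-c_j'\|^2-\|v\|^2=D^2-2\ip{x-c_j}v$, we have
$|Z-D^2|\le2\Gamma\theta D+\nu$. So $\delta=D$ is feasible and
$U_{t,j}(x)\ge D^2$. This proves the lower bound.

Every feasible $\delta$ satisfies
$(\delta-\Gamma\theta)^2\le(D+\Gamma\theta)^2+2\nu$, and hence
\[
U_{t,j}(x)\le D^2+4\Gamma\theta D+5\Gamma^2\theta^2+4\nu.
\]
Also $\|c_j'-a_x\|\le B_j+2\rho_j+\Gamma\theta$. Therefore
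\[
U_{t,j}(x)\le D^2+\tO\big(\theta^2+\theta B_j+R_x(B_j+\rho_j)/t\big).
\]
If $\theta\le B_j$, this is the claimed bound. If $\theta>B_j$, then
\eqref{eq:base} gives $F_t(x)\le9B_j^2\le9\theta B_j$, which also suffices.
\end{proof}

\subsection{Selecting a Candidate}
Write $y_t(x)=F_{t/2}(x)-F_t(x)\ge0$ for the correction at level $t$. It can be
computed for every level-$t$ sample. We damp large values with a logarithm, as in
Catoni's estimator \cite{Cat12}. Let $\lambda_t=\eps t^2$ and
$\psi_t(y)=\lambda_t^{-1}\ln(1+\lambda_ty)$. For $\omega\in\Omega_t$ define
\[
\widehat Y_t(\omega)=\frac1{M_t}\sum_G\
\sum_{\substack{\text{level-}t\text{ samples}\\x\text{ of }G}}
\psi_t\big(n_G\,y_t(x)\big),
\qquad
Y_t(\omega)=\sum_{x\in X}\E_{\text{sketches}}\big[y_t(x)\big].
\]
The \emph{score} of an admissible candidate is
\[
\score=\sum_{x\in X}F_{1/2}(x)-\E_\omega\sum_t\widehat Y_t(\omega),
\]
where the expectation is over its description. The first sum equals
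$\sum_G(i_G+1)^2$, so the score is determined by the stored data. We first show
that no score is much too small.

\begin{lemma}\label{lem:sound}
There are a number $\Theta=\tO(\eps K)$, depending only on the parameters, and a
random variable $\Xi\ge0$ with $\E\,\Xi\le\Theta$ and $\Pr[\Xi>\Theta]\le\beta$,
such that every admissible candidate satisfies
$\score\ge(1-\eps)\cost(X,C)-\Xi$.
\end{lemma}
\begin{proof}
Fix $\omega\in\Omega_t$, and let $Y_{t,G}$ be the contribution of $G$ to $Y_t$.
The samples and their sketches are independent, so
\[
\E\exp(\lambda_tM_t\widehat Y_t)=\prod_G(1+\lambda_tY_{t,G})^{M_t}
\le\exp(\lambda_tM_tY_t).
\]
Since $\lambda_tM_t=t/\eps$, Markov's inequality and a union bound give, for all
$r>0$,
\[
\Pr\Big[\max_{\omega\in\Omega_t}(\widehat Y_t-Y_t)>
\frac\eps t\big(\ln|\Omega_t|+r\big)\Big]\le e^{-r}.
\]
By \eqref{eq:entropy}, the variable
$\Xi=\sum_t\max_{\omega}(\widehat Y_t-Y_t)_+$ has the stated bounds. The
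corrections telescope, so $\score\ge\sum_x\E F_T(x)-\Xi$. Finally,
$\E F_T(x)\ge(1-\eps)\dist(x,C)^2$ by Lemma~\ref{lem:point}.
\end{proof}

Conversely, the score of the true candidate is not much too large.

\begin{lemma}\label{lem:complete}
Suppose $\OPT\le k$ and the event of Lemma~\ref{lem:true} holds. Then the true
candidate has $\E[\score]\le\OPT+\tO(\eps K)$.
\end{lemma}
\begin{proof}
For $x\in P_j$ define
\begin{align*}
E_x&=(D_x+R_x)\big(n_j^{-1/2}+R_x\big)+R_x\rho_j,\\
g_x&=\big(\|x-c_j\|^2-\dist(x,C)^2\big)+\|c_j-c_j^*\|^2\ \ge0.
\end{align*}
By Fact~\ref{fact:mean} and Lemma~\ref{lem:true},
\[
\OPT\le\cost(X,C)\le\sum_j\sum_{x\in P_j}\|x-c_j\|^2\le\OPT+20\eps k.
\]
In particular $\sum_xg_x\le40\eps k$. By Lemma~\ref{lem:swap},
\[
\frac{(D_x+R_x)^2}{n_jR_x^2}\le\frac{64}{n_j}+4(D_x+R_x)^2.
\]
Together with \eqref{eq:total} and admissibility, this gives the first bound
below. The second follows from it by Cauchy--Schwarz:
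\begin{equation}\label{eq:var}
\sum_xE_x^2/R_x^2=O(K),\qquad\sum_xE_x=O(K).
\end{equation}

On the event of Lemma~\ref{lem:point} for $x$, we claim that for all $t\ge1/2$,
\begin{equation}\label{eq:err}
0\le F_t(x)-\dist(x,C)^2\le\tO(E_x/t+g_x).
\end{equation}
If $\|c_j-c_j^*\|\le D_x+R_x$, then $B_j\le2(D_x+R_x)$ and the claim follows from
that lemma. Otherwise $B_j\le2\|c_j-c_j^*\|$, and \eqref{eq:base} gives
$F_t(x)\le9B_j^2\le36g_x$.

Let $\phi_t(y)=y-\psi_t(y)$. Taking expectations over the samples,
\[
\E[\score]=\sum_x\E\Big[F_T(x)+\sum_tR_x^2\,\phi_t\big(y_t(x)/R_x^2\big)\Big].
\]
On $[0,\infty)$, the function $\phi_t$ is nondecreasing, $1$-Lipschitz, and at
most $\lambda_ty^2/2$. Hence $\phi_t(y+y')\le\lambda_ty^2/2+y'$. When
\eqref{eq:err} holds, $y_t(x)\le\tO(E_x/t+g_x)$. Since $\lambda_t=\eps t^2$, the
bracket is then at most
\[
\dist(x,C)^2+\tO\big(\eps E_x+\eps E_x^2/R_x^2+g_x\big).
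\]
In every case the bracket is at most $F_{1/2}(x)$, because $\phi_t(y)\le y$. The
event fails with probability at most $\eps$, and $\sum_xF_{1/2}(x)=O(K)$ by
\eqref{eq:base}. Summing over $x$ and using \eqref{eq:var} finishes the proof.
\end{proof}

We can now assemble the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Among all runs that have not aborted and all their admissible candidates, output
one that minimizes $f\cdot(\score+\Theta)$. The space bound is \eqref{eq:space}.

Fix a prefix of the stream. By Lemma~\ref{lem:sound}, with probability
$1-O(\Lambda^2\beta)$ every one of these values is at least $1-\eps$ times the
cost of its candidate, in the original units.

Consider a run with $\OPT/k\le f<2\,\OPT/k$. With probability at least $0.85$ it
does not abort and the event of Lemma~\ref{lem:true} holds. In rescaled units,
the variable $\score+\Xi-(1-\eps)\OPT$ of the true candidate is then nonnegative
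by Lemma~\ref{lem:sound}. Its expectation is $\tO(\eps K)$ by
Lemma~\ref{lem:complete}. So with probability at least $1/2$, the run offers a
value of at most $\OPT+\tO(\eps Kf)=(1+\tO(\eps))\OPT$ in the original units.
One of the $O(\Lambda)$ runs with this guess does so except with probability
$\beta$. A union bound over the prefixes completes the proof.
\end{proof}

\section{Lower Bounds}
This section proves Theorem~\ref{thm:lower}. Alice feeds a multiset $A$ to the
algorithm and sends its memory to Bob. Bob appends many copies of $k$ points,
called \emph{pins}, and reads the output.

Our instances consist of copies of a gadget, placed at a large constant spacing
along one extra coordinate. If the gadgets use fewer than $k$ pins, we add
isolated heavy pins. In each instance the coordinates are, up to a common factor,
rationals with a common denominator of polynomial size. Scaling and translating
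therefore puts the instance in $[\Delta]^d$ with $\Delta\le\poly(dk/\eps)$.

\subsection{Pinning the Centers}
\emph{Light} pins have multiplicity $W$, and \emph{heavy} pins have multiplicity
$W_\infty=W\lceil|A|/\eps\rceil^2$. Let $H$ be the set of heavy pins and $X$ the
whole stream. We first show that Bob may assume there is one center per pin.

\begin{lemma}\label{lem:pin}
Suppose that the pins are at pairwise distance at least $1/2$, that
$\dist(p,H)\le2$ for all $p\in A$, and that
\begin{equation}\label{eq:pin}
\sum_{p\in A}\big(\dist(p,H)^2-\|p-a\|^2\big)_+\le W/100
\qquad\text{for all }a\in\R^d.
\end{equation}
From any $k$ centers $C$, Bob can compute $k$ centers $C'$ with
$\cost(X,C')\le\cost(X,C)+\eps$, consisting of $H$ and one center within $0.1$ of
each light pin.
\end{lemma}
\begin{proof}
Give light pins radius $0.1$, and heavy pins radius $r=0.1\sqrt{W/W_\infty}$.
Match each pin to its nearest center if that center lies within its radius. If
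$u$ pins are unmatched, then at most $u$ centers are unmatched. Let $C'$ consist
of $H$, the unmatched light pins, and the centers matched to light pins.

No pin pays more than before, and each unmatched pin saves at least $W/100$. A
point of $A$ whose center was matched to a heavy pin pays at most $4r$ more, for
a total of at most $\eps$. By \eqref{eq:pin}, the points of $A$ served by one
unmatched center pay at most $W/100$ more in total. All other points keep their
center.
\end{proof}

\subsection{The Lower Bound in High Dimension}

\begin{lemma}\label{lem:high}
Under the assumptions of Theorem~\ref{thm:lower}, the algorithm uses
$\Omega(dk\min(d,1/\eps))$ bits.
\end{lemma}
\begin{proof}
Let $d'\in[d/8,d/2]$ be a perfect square, and let
$m=\min(\lfloor d/2\rfloor-1,\lfloor c/\eps\rfloor)$ for a small constant $c$. We
use $g=\lfloor k/2\rfloor$ gadgets in $\R^m\times\R^{d'}$. In each one, Alice has
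the points $p_i=(e_i,b_i/(2\sqrt{d'}))$ for $i\in[m]$, where $e_i$ is a standard
basis vector and $b_i\in\{\pm1\}^{d'}$ is uniform. Bob picks a uniform $i\in[m]$.
He places a heavy pin at $0$ and a light pin at $(e_i,0)$.

For $a\ne0$ we have $\|p\|^2-\|p-a\|^2\le\ip p{a/\|a\|}^2$. An $m\times d'$ random
sign matrix with $m=O(d')$ has operator norm $O(\sqrt{d'})$ with probability
$1-2e^{-d'}$ \cite[Theorem 4.4.5]{Ver18}. So, with probability $0.99$,
\eqref{eq:pin} holds for a large constant $W$.

Apply Lemma~\ref{lem:pin}, and write the light center as $(e_i,0)+y$ with
$\|y\|\le0.1$. Among Alice's points it serves exactly $p_i$. By
Fact~\ref{fact:mean}, the cost of the gadget exceeds its minimum over $y$ by
\[
\frac1{W+1}\big\|(W+1)y-(0,b_i/(2\sqrt{d'}))\big\|^2.
\]
If the algorithm succeeds, these excesses sum to at most
$\eps\OPT+\eps\le3\eps mg$. Each coordinate in which the sign of $y$ differs from
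that of $b_i$ contributes at least $1/(4d'(W+1))$. For small $c$, Bob thus
recovers $99\%$ of the selected bits. He therefore guesses a uniformly random one
of Alice's $gmd'$ bits with probability at least $0.6$. This forces
$\E\|\bar b\|^2\ge0.04\,gmd'$, and Fact~\ref{fact:info} applies.
\end{proof}

\subsection{A Code with Many Clusterings}
Let $q\ge2$ be a power of two and $N=q^2$. Let $V$ be an $\F_2$-vector space with
$N$ elements. Identify its space of linear forms with $\F_q^2$ as an additive
group. Fix an $\F_2$-basis $\ell_1,\ell_2,\dots$ of the linear forms. For a
function $Q=\sum_{i<j}Q_{ij}\ell_i\ell_j+(\text{affine})$ on $V$, put
\[
\pi(Q)=\sum_{i<j}Q_{ij}\det(\ell_i,\ell_j)\in\F_q.
\]
The determinant is $\F_2$-bilinear and alternating, so
$\pi(\ell\ell')=\det(\ell,\ell')$ for all linear forms. Our point set is
\[
\calX=\Big\{\sqrt{2/N}\,\big((-1)^{Q(v)}\big)_{v\in V}:\
\deg Q\le2,\ \pi(Q)=0\Big\}\subset\R^N.
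\]
A nonzero linear form $\ell$ splits each $x\in\calX$ as $x=x_\ell^0+x_\ell^1$.
The \emph{left half} $x_\ell^0$ is supported on $\{\ell=0\}$, and the \emph{right
half} $x_\ell^1$ on $\{\ell=1\}$. Both are unit vectors.

\begin{lemma}\label{lem:code}
The set $\calX$ has the following properties.
\begin{enumerate}
\item[(a)] For each $x$, the $N-1$ vectors $x_\ell^0-x_\ell^1$ are orthogonal and
have squared norm $2$.
\item[(b)] Fix $\ell\neq0$. Distinct halves have inner product at most $1/2$. The
elements with a given left half $c$ are $c\pm e_1,\dots,c\pm e_{q/2}$, for
orthonormal vectors $e_i$ depending on $c$. There are $|\calX|/q$ left halves and
as many right halves, and $2|\calX|/q\le q^{3\log_2q}$.
\item[(c)] Every ball of squared radius $1.05$ contains at most $30q$ elements of
$\calX$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the classification of binary quadratics \cite[Chapter 15]{MS77}. The bias
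$\E_v(-1)^{Q(v)}$ of a nonzero $Q$ is either $1/2$ or at most $1/4$. It is $1/2$
exactly when $Q$ is a product of two affine functions with independent linear
parts.

(a) These vectors are the coordinatewise products of $x$ with distinct characters
$(-1)^\ell$.

(b) The bound on inner products is the bias bound on a hyperplane. A quadratic
vanishing on $\{\ell=0\}$ equals $\ell\ell'$ for a unique linear form $\ell'$.
Moreover, $\pi(\ell\ell')=0$ exactly when $\ell'\in\F_q\ell$. On $\{\ell=1\}$, the
characters of $\ell'$ and $\ell'+\ell$ are opposite, and any other two distinct
characters are orthogonal. This gives the $q$ elements $c\pm e_i$. Translations
of $V$ preserve $\calX$ and can exchange the two hyperplanes, so the count of
right halves is the same. Since $\pi$ is onto,
$2|\calX|/q=2^{2+h(2h-1)}\le2^{3h^2}$, where $h=\log_2q$.

(c) Call two elements \emph{adjacent} if their squared distance is $2$. Other
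distinct elements have squared distance at least $3$. Suppose the ball contains
$M\ge30$ elements. The mean squared distance over ordered pairs of them is at
most $2.1$. So the fraction of ordered pairs that are not adjacent is at most
$0.1+3/M\le0.2$. A random triple is then a triangle with probability at least
$0.4$, and some adjacent pair $Q,Q'$ has at least $0.4M$ common neighbors $Q''$.

Let $U$ and $U'$ be the planes spanned by the linear parts of the factors of
$Q+Q'$ and $Q+Q''$. If $U\cap U'=\{0\}$, then $Q'+Q''$ has bias $1/4$, which
contradicts adjacency. So $Q+Q''=(\ell+a)(\ell'+a')$ with
$\ell\in U\setminus\{0\}$ and $a,a'\in\F_2$. The condition $\pi(Q+Q'')=0$ forces
$\ell'\in\F_q\ell$. Hence $0.4M\le12q$.
\end{proof}

\subsection{The Hard Instance}
Let $L=\lceil C_2\log(k/\eps)\rceil$ for a large constant $C_2$, and let
$\kappa=L^{-4}$. We choose $C_0$ so that $d\ge2L$. Assume that
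\begin{equation}\label{eq:q}
q^2\le d/2,\qquad q^{3\log_2q}\le k,\qquad q\le\kappa^3/(4\eps).
\end{equation}
Let $w$ be the largest multiple of $4$ such that $m=2^w$ satisfies
$\sqrt m\le\kappa^3/(q\eps)$. Then $4\le w<L$. Put
\[
m_0=\binom w{w/2}\ge\frac m{2\sqrt w},\qquad
W=\frac{qm}\kappa,\qquad W'=W+\frac{qm}2,
\]
\[
s=\frac mW=\frac\kappa q,\qquad\eta=\kappa s,\qquad R=L\sqrt m.
\]
Choose $\zeta$ with $\zeta^2\in[s,4s]$ such that $\zeta/\sqrt2$ is a power of
two. A gadget lies in $\R^N\times\R^w$ and has $2|\calX|/q$ pins. We use as many
gadgets as $k$ allows.

\paragraph{Alice's points.}
In each gadget, for each $x\in\calX$ and $z\in\{\pm1\}^w$, Alice has the point
\[
p=(x+\tau_p,\ \zeta z),\qquad
\tau_p=\eta\sum_{\ell\ne0}b_{x,z,\ell}\,(x_\ell^0-x_\ell^1),
\]
where all the signs $b_{x,z,\ell}$ are independent and uniform.

\paragraph{Bob's pins.}
Bob picks $\ell\ne0$ and $u\in\{\pm1\}^w$ uniformly. For each right half $c'$ he
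places a heavy pin at $(c',-\zeta u)$. For each left half $c$, with $e_i$ as in
Lemma~\ref{lem:code}(b), he draws independent uniform numbers
$\xi_i\in\{\pm\frac12,\pm\frac32,\dots,\pm(R-\frac12)\}$. He places a light pin at
\[
(c+h/W,\ \zeta u),\qquad h=\sum_ih_ie_i,\qquad h_i=\eta W'\xi_i/m_0.
\]
Note that $|h_i|\le2\kappa mR/m_0\le m_0/100$.

\paragraph{Cells.}
The \emph{cell} of $c$ consists of Alice's $qm$ points with $x=c\pm e_i$. A point
is \emph{tied} if $\ip zu=0$. For $\sigma\in\{\pm1\}^{q/2}$, let $S_\sigma$
contain the points of the cell with $\ip zu>0$, and the tied points with
$x=c+\sigma_ie_i$ for some $i$. Then $|S_\sigma|=qm/2$. The \emph{signal} of the
pair $c\pm e_i$ is
\[
Z_i=\sum_{z:\ \ip zu=0}\big(b_{c+e_i,z,\ell}-b_{c-e_i,z,\ell}\big).
\]

Write $\tau_S=\sum_{p\in S}\tau_p$. Call $b$ \emph{typical} if, for all $\ell,u$,
all cells, all $p\ne p'$ in the cell, and all $i$ and $\sigma$,
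\begin{equation}\label{eq:typical}
|\ip{\tau_p}{e_i}|\le L\eta,\qquad
|\ip{\tau_p}{\tau_{p'}}|\le L\eta^2q,\qquad
\|\tau_{S_\sigma}\|\le L\eta q\sqrt{qm},\qquad
|Z_i|\le R.
\end{equation}
By Lemma~\ref{lem:code}(a), $\|\tau_p\|^2\le2\eta^2q^2$, and $\tau_p$ is
subgaussian with variance proxy $2\eta^2$ in every unit direction. So the first,
second and fourth conditions each fail with probability $e^{-\Omega(L^2)}$. By a
net of size $5^N$ on the unit sphere, the third fails with probability
$e^{-\Omega(L^2q^2)}$ for each $\sigma$. A union bound shows that $b$ is typical
with probability at least $1-e^{-L}\ge1-\kappa/m$.

\subsection{Structure of Near-Optimal Solutions}
Fix a typical $b$ and Bob's choices. The quantities $\|\tau_p\|$, $\zeta\sqrt w$
and $\|h\|/W$ are all below $10^{-3}$. Each point of Alice is therefore within
$1.003$ of the pin of its right half. By Lemma~\ref{lem:code}(c), the sum in
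\eqref{eq:pin} is at most $30qm\cdot1.05\le W/100$. So Lemma~\ref{lem:pin}
applies. By Lemma~\ref{lem:code}(b), in the solution $C'$ each point of Alice is
served either by the pin of its right half or by the center of its cell.

Write the center of a cell as $(c,\zeta u)+y$, and regard $e_i$, $h$ and $\tau_p$
as vectors with last $w$ coordinates zero. For $p$ in the cell put
\[
v_p=p-(c,\zeta u)=(x_\ell^1+\tau_p,\ \zeta(z-u)).
\]
The squared distance from $p$ to its heavy pin exceeds $\|v_p\|^2$ by
\[
\mu_p=2\ip{\tau_p}{x_\ell^0-x_\ell^1}+4\zeta^2\ip zu
=4\eta\,b_{x,z,\ell}+4\zeta^2\ip zu.
\]
If the center serves a subset $S$ of the cell, then the cost of the cell and its
light pin is a constant minus
\[
\gain(S,y)=\sum_{p\in S}\big(\mu_p+2\ip{v_p}y-\|y\|^2\big)+2\ip hy-W\|y\|^2.
\]
Let $\Phi(\sigma)=\max_y\gain(S_\sigma,y)$. We first show that the signs of the
center limit its gain.

\begin{lemma}\label{lem:regular}
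If $\sigma_i\ip y{e_i}\ge0$ for all $i$, then $\gain(S,y)\le\Phi(\sigma)$ for
every $S$.
\end{lemma}
\begin{proof}
Let $(S,y)$ maximize the gain under these sign constraints. It suffices to show
$S=S_\sigma$.

The vector $(W+|S|)y$ is obtained from $h+\sum_{p\in S}v_p$ by zeroing the
$e_i$-coordinates that have the wrong sign. By \eqref{eq:typical}, for every
subset $S'$ of the cell and every $p$ in the cell,
\begin{equation}\label{eq:tags}
|\ip{\tau_{S'}}{e_i}|\le L\kappa^2m\le m_0/100,\qquad
|\ip{\tau_{S'}}{\tau_p}|\le3L\kappa^4m.
\end{equation}
Consequently
\[
(W+|S|)\,y=\Big(\sum_i\alpha_ie_i+\tau_S,\ \ \zeta\sum_{p\in S}(z_p-u)\Big)
\qquad\text{with }|\alpha_i|\le1.1m.
\]
Using $qm/W=\kappa$, this gives
\[
|\ip y{e_i}|\le2s,\qquad|\ip y{\tau_p}|=O(L\kappa^2s),\qquad
|\ip y{(0,\zeta(z-u))}|\le16w\kappa s,\qquad\|y\|^2=O(\kappa s).
\]
Also $\eta=\kappa s$. So the summand of a point $p$ with $x=c\pm e_i$ is
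\[
\mu_p+2\ip{v_p}y-\|y\|^2=4\zeta^2\ip zu\pm2\ip y{e_i}+O(L\kappa s).
\]
The error term is at most $\delta:=m_0/(100W)$, because
$\delta\ge s/(200\sqrt L)$ and $\kappa=L^{-4}$.

By maximality, $S$ contains all points with positive summand and none with
negative summand. If $p$ is not tied, then $|4\zeta^2\ip zu|\ge8s>4s+\delta$. So
$S$ agrees with $S_\sigma$ on these points. If $\sigma_i\ip y{e_i}>\delta$, it
also agrees with $S_\sigma$ on the tied points of pair $i$.

Suppose then that $\sigma_i\ip y{e_i}\le\delta$ for some $i$. Let $S'$ be $S$
changed to agree with $S_\sigma$ on the $2m_0$ tied points of pair $i$. This
loses at most $6m_0\delta=0.06\,m_0^2/W$. The untied points of $S'$ at $c+e_i$ and
at $c-e_i$ are equally many. So, by \eqref{eq:tags} and $|h_i|\le m_0/100$,
\[
\Big\langle h+\sum_{p\in S'}v_p-(W+|S'|)y,\ \sigma_ie_i\Big\rangle
\ge m_0-\frac{2m_0}{100}-2W\delta=0.96\,m_0.
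\]
Moving $y$ in the direction $\sigma_ie_i$ keeps the sign constraints and gains at
least $(0.96\,m_0)^2/(2W)$. This exceeds the loss, a contradiction.
\end{proof}

Next we show that $\Phi$ is almost a linear function of the signs.

\begin{lemma}\label{lem:linear}
There is a number $\Phi_0$ such that for every $\sigma$,
\[
\Big|\Phi(\sigma)-\Phi_0-2\eta\sum_i\sigma_i(Z_i+\xi_i)\Big|\le3\kappa\eta qR.
\]
\end{lemma}
\begin{proof}
Maximizing over $y$ gives
\[
\Phi(\sigma)=\sum_{p\in S_\sigma}\mu_p
+\frac1{W'}\Big\|h+\sum_{p\in S_\sigma}v_p\Big\|^2.
\]
The first sum is a constant plus $2\eta\sum_i\sigma_iZ_i$. In the vector of the
second term, the last $w$ coordinates do not depend on $\sigma$. Its first $N$
coordinates equal $a+\tau_{S_\sigma}$, where $a=\sum_i(m_0\sigma_i+h_i)e_i$. By
the choice of $h_i$, the term $\|a\|^2/W'$ is a constant plus
$2\eta\sum_i\sigma_i\xi_i$. Finally $\|a\|\le m\sqrt q$, so \eqref{eq:typical}
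gives
\[
\frac{2\|a\|\,\|\tau_{S_\sigma}\|+\|\tau_{S_\sigma}\|^2}{W'}
\le2\kappa\eta qR+L^2\kappa^3\eta q\le3\kappa\eta qR.\qedhere
\]
\end{proof}

From now on $i$ ranges over all pairs in all cells of all gadgets. Their number
is $P=|A|/(2m)=\Omega(kq)$. Bob reads off $\sigma_i=\mathrm{sign}\ip y{e_i}$,
breaking ties arbitrarily. The \emph{regret} of pair $i$ is $|Z_i+\xi_i|$ if
$\sigma_i\ne\mathrm{sign}(Z_i+\xi_i)$, and $0$ otherwise.

\begin{lemma}\label{lem:regret}
If $b$ is typical and the algorithm succeeds, the total regret is at most
$5\kappa RP$.
\end{lemma}
\begin{proof}
Placing the centers on the pins shows that $\OPT\le2|A|=4mP$. So $C'$ is within
$5\eps mP$ of optimal. Compare it with the solution that attains $\Phi$ at the
signs $\mathrm{sign}(Z_i+\xi_i)$ in each of the $2P/q$ cells.
Lemmas~\ref{lem:regular} and~\ref{lem:linear} give
\[
4\eta\cdot(\text{total regret})\le5\eps mP+12\kappa\eta RP.
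\]
The choice of $w$ ensures $\eps m\le\kappa\eta\sqrt m\le\kappa\eta R$.
\end{proof}

\subsection{From Centers to Bits}
It remains to show that small regret requires a long message.

\begin{lemma}\label{lem:low}
If \eqref{eq:q} holds, the algorithm uses $\tOm(kq/\eps^2)$ bits.
\end{lemma}
\begin{proof}
\emph{Amplification.} Alice sends the memories of $O(L)$ independent copies of
the algorithm, $B$ bits in total. Bob takes each $\sigma_i$ by majority vote.
With probability at least $1-\kappa$, at least $60\%$ of the copies succeed. In
that case, whenever the vote is wrong, at least $10\%$ of all copies are both
successful and wrong. For typical $b$, Lemma~\ref{lem:regret} then bounds the
total regret by $50\kappa RP$. For typical $b$ it never exceeds $2RP$, so its
expectation is at most $52\kappa RP$.

\emph{Estimating the signals.} Let
$\widehat Z_i=R\cdot\E[\sigma_i\mid\text{message},\ell,u]$, an average over the
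$\xi$'s and Bob's coins. Any public coins are counted with the message. Condition
on a typical $b$, the message, $\ell$ and $u$. Let $r_i$ be the probability that
$\sigma_i$ is wrong. Since $\E\,\mathrm{sign}(Z_i+\xi_i)=Z_i/R$, we have
$|\widehat Z_i-Z_i|\le2Rr_i$. Since $\Pr[|Z_i+\xi_i|\le a]\le2a/R$ for all $a>0$,
the expected regret of pair $i$ is at least
\[
\int_0^\infty(r_i-2a/R)_+\,da=Rr_i^2/4.
\]
So $(\widehat Z_i-Z_i)^2$ is at most $16R$ times the expected regret of pair $i$.
Atypical $b$ have probability at most $\kappa/m$, and always
$|\widehat Z_i-Z_i|\le R+2m$. Hence
\begin{equation}\label{eq:mse}
\E\sum_i(\widehat Z_i-Z_i)^2=O(\kappa R^2P)=O(mP/L^2).
\end{equation}

\emph{A short message leaves a large error.} Let $M$ be the $m\times m$ matrix
with $M_{u,z}=1$ if $\ip uz=0$, and $M_{u,z}=0$ otherwise. It is a convolution on
$\{\pm1\}^w$. On each of the $m_0$ characters of degree $w/2$, its eigenvalue is
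the coefficient of $X^{w/2}$ in $(1-X^2)^{w/2}$. The square of this coefficient
is $\binom{w/2}{w/4}^2\ge m/w$. If $\Pi_0$ projects onto these characters, then
every $a\in\R^m$ satisfies
\[
\E_u(Ma)_u^2\ge\|\Pi_0a\|^2/w.
\]
We apply this to $a=b_{c+e_i,\cdot,\ell}-b_{c-e_i,\cdot,\ell}$, for which
$Z_i=(Ma)_u$. Different choices of $(\ell,i)$ involve disjoint coordinates of
$b$. So there is an orthogonal projection $\Pi$ of rank $D=(N-1)Pm_0$ such that,
for every real vector $b$,
\[
\E_{\ell,u}\sum_iZ_i(b)^2\ge\frac{2\|\Pi b\|^2}{w(N-1)}.
\]
The signals are linear in $b$, so their best estimates given the message are
$Z_i(\bar b)$. By Fact~\ref{fact:info},
\[
\E\sum_i(\widehat Z_i-Z_i)^2\ge\frac{2\,\E\|\Pi(b-\bar b)\|^2}{w(N-1)}
=\frac{2(D-\E\|\Pi\bar b\|^2)}{w(N-1)}\ge\frac{2(D-2B)}{w(N-1)}.
\]
If $B\le D/4$, this is at least $Pm_0/w\ge mP/(2L^{3/2})$, which contradicts
\eqref{eq:mse} for large $C_2$. Hence $B>D/4=\tOm(kq^3m)$. Finally,
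$m\ge\kappa^6/(16q^2\eps^2)$.
\end{proof}

The two constructions together give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q^*=\min(\sqrt d,2^{\sqrt{(\log_2k)/3}})\ge2$. We first prove the bound
$\tOm(kq^*/\eps^2)$. If $q^*\le\kappa^3/(4\eps)$, then some power of two $q\ge2$
with $q=\Omega(q^*)$ satisfies \eqref{eq:q}, and Lemma~\ref{lem:low} applies.
Otherwise $\sqrt d\ge q^*=\tOm(1/\eps)$. Then Lemma~\ref{lem:high} gives
$\tOm(dk/\eps)$, which is $\tOm(kq^*/\eps^2)$.

The bound $\tOm(dk/\eps)$ follows from Lemma~\ref{lem:high} if $d\ge1/\eps$, and
from the previous paragraph if $d<1/\eps$.
\end{proof}

\end{document}
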